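\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\title{Optimal conditions for singularity formation for the 1D compressible Euler equation with time-decaying damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical solutions of the 1D Euler equation with the damping coefficient $\lambda(1+t)^{-\mu}$, for every $\gamma>1$ and initial data of any size. If $\mu=1$ and $0<\lambda\le1$, we prove that all nonconstant $C^1_b$ data lead to a derivative blow-up. No other pair $(\mu,\lambda)$ has this property. If $\mu>1$, or $\mu=1$ and $1<\lambda\le2$, we find the exact rate of convergence at spatial infinity beyond which blow-up is inevitable, and we construct global solutions at that rate. We also obtain the optimal pointwise blow-up condition and the limit of the rescaled lifespan for small data. For time and space dependent damping, we show that no vacuum forms in finite time.
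\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{de0}
\left\{\begin{array}{l}
u_t-v_x=0,\\
v_t+p(u)_x=-a(t,x)v,\\
(u,v)(0,x)=(u_0(x),v_0(x))
\end{array}\right.
\end{equation}
for the specific volume $u$ and the velocity $v$ of a gas in Lagrangian coordinates. Throughout the paper,
\[
p(u)=u^{-\gamma}/\gamma,\quad \gamma>1,\qquad 0\le a\in C^1_b([0,\infty)\times\R),\qquad u_0,v_0\in C^1_b(\R),\quad \inf u_0>0 .
\]
There is a unique local $C^1_b$ solution, and it can be continued as long as $u$, $v$, their first derivatives and $p'(u)$ stay bounded (Friedrichs \cite{F}, Li and Yu \cite{LY}). We write $T^*$ for its lifespan. Our main concern is the coefficient
\begin{equation}\label{range}
a=\frac{\lambda}{(1+t)^\mu},\qquad \text{where}\quad \mu>1,\ \lambda>0\quad\text{or}\quad \mu=1,\ 0<\lambda\le2 .
\end{equation}
We have four aims.

{\bf (I)} Under \eqref{range}, we find the optimal amount of compression at one point that forces blow-up. It is zero unless $\mu=1$ and $\lambda>1$ (Theorem \ref{T1}).

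{\bf (II)} We determine when blow-up occurs for all nonconstant data, with no condition on their size or derivatives (Theorems \ref{T2} and \ref{T3}).

{\bf (III)} We compute the leading term of the lifespan of small solutions (Theorem \ref{T4}).

{\bf (IV)} For general $a(t,x)$ and all $\gamma>1$, we show that only the derivatives can blow up (Theorem \ref{T5}).

To discuss earlier work we need the sound speed and the Riemann invariants:
\[
c=u^{-(\gamma+1)/2},\qquad \eta=\int_u^\infty c(u')\,du',\qquad r=v-\eta,\qquad s=v+\eta .
\]
The initial values of $r$ and $s$ are denoted by $r_0$ and $s_0$.

We begin with $a\equiv0$. Following Lax \cite{L}, Chen, Pan and Zhu \cite{CPZ} proved for large data that $T^*=\infty$ exactly when $r_0'\ge0$ and $s_0'\ge0$. In particular, nonconstant periodic data and nontrivial compactly supported perturbations blow up; see also Klainerman and Majda \cite{KM}. G.~Chen \cite{C} excluded vacuum in finite time by an invariant region for $(r_x,s_x)$.

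We turn to $a=\lambda(1+t)^{-\mu}$. If $0\le\mu<1$ and $\lambda>0$, or if $\mu=1$ and $\lambda>2$, then small solutions are global (Hsiao and Liu \cite{HL}, Pan \cite{P1}, Sugiyama \cite{S2}). In the range \eqref{range}, Pan \cite{P2} proved blow-up for suitable data.

Our starting point is the paper of Sugiyama \cite{S1}. It proves the derivative blow-up in two situations. In the first, the data have a limit at $-\infty$ and small oscillation, and $r_0'$ or $s_0'$ is below a large negative constant somewhere. In the second, $\gamma<3$, $\lambda\le2$, and at some point
\begin{equation}\label{old}
\sqrt{c}\,\min\{r_0',s_0'\}<-\frac\lambda2\int_0^{u_0}\sqrt{c(u')}\,du' .
\end{equation}
The same paper finds the order of the lifespan for small data whose velocity profile has a sufficiently negative slope.

Later, Chen, Li, Li, Mei and Zhang \cite{CLLMZ} proved blow-up for a class of data with monotone Riemann invariants, including small data when $\mu>1$, or $\mu=1$ and $\lambda\le1$. Sui and Yu \cite{SY} and Sui, Wang and Yu \cite{SWY} removed the monotonicity and treated all $\gamma>1$, but they require the initial compression to exceed a threshold. The paper \cite{SWY} also excludes vacuum for $\gamma\le3$, and records that this question was open for $\gamma\ge3$. For coefficients depending on $x$, see \cite{GLYZ,S3,S4}.

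Theorem \ref{T1} holds for all $\gamma>1$. It replaces $\lambda/2$ in \eqref{old} by the best constant, which is $0$ for $\mu>1$ and $\max\{\lambda-1,0\}$ for $\mu=1$. Theorem \ref{T2} needs no compression at all. Thus weak damping can destroy solutions which would be global without damping. The reason is that a rarefaction wave is partly reflected by the damping, and the reflected wave is compressive.

Our proofs start from the Riccati equation of \cite{L} in the damped form of \cite{S1}, and we use the density estimate of \cite{CPZ} as adapted in \cite{S1}. The new step is to regard global existence as a hypothesis and extract its consequences. It bounds the derivative of $u$ along one characteristic from below by an average of future values along the other. Iterating this bound produces a quantity which is nondecreasing along both families of characteristics. This monotonicity is incompatible with the conservation of $u$ or with fast decay of the data.

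\subsection*{Plan of this paper and notations}
Section 2 treats the coefficient \eqref{range} and achieves {\bf (I)}--{\bf (III)}. Section 3 proves {\bf (IV)}. It uses only the identities \eqref{id1}, \eqref{id2} and Lemma \ref{comp}, so we may apply its result in Section 2.

$C^1_b$ is the space of $C^1$ functions which are bounded together with their first derivatives. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. We put
\[
\tau=1+t,\qquad \kappa=\frac{\gamma+1}4,\qquad \pa_\pm=\pa_t\pm c\,\pa_x .
\]
The integral curves of $\pa_+$ and $\pa_-$ are the plus and minus characteristics. Data are called constant if both $u_0$ and $v_0$ are constant.

\section{The Euler equation with space independent damping}
In this section we assume \eqref{range}, except in Corollary \ref{cor}. We define $\underline u>0$ and $\omega$ by
\[
2\eta(\underline u)=\sup s_0-\inf r_0,\qquad
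\omega=\begin{cases}\lambda-1&\text{if }\mu=1,\ 1<\lambda\le2,\\ 0&\text{otherwise.}\end{cases}
\]
If the limits
\begin{equation}\label{lim}
(u_\pm,v_\pm)=\lim_{x\to\pm\infty}(u_0(x),v_0(x))
\end{equation}
exist, we put $u_*=\min\{u_-,u_+\}$. Otherwise we put $u_*=\underline u$.

\begin{Thm}\label{T1}
$T^*=\infty$ if and only if
\begin{equation}\label{crit}
\sqrt c\,\min\{r_x,s_x\}\ge-\frac{\omega}{1+t}\int_{u_*}^{u}\sqrt{c(u')}\,du'\qquad\text{on }[0,T^*)\times\R .
\end{equation}
In particular, $T^*<\infty$ if \eqref{crit} fails at one point of the initial line. For $\omega=0$, it suffices that $r_0'$ or $s_0'$ be negative somewhere.
\end{Thm}

For the next two theorems we define the critical exponent
\[
\sigma=\begin{cases}
\mu-1&\text{if }\mu>1,\\
\lambda-1&\text{if }\mu=1,\ 1<\lambda<2,\\
2&\text{if }\mu=1,\ \lambda=2 .
\end{cases}
\]

\begin{Thm}\label{T2}
Let the data be nonconstant. Then $T^*<\infty$ in each of the following cases.
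\begin{itemize}
\item[(i)] $\mu=1$ and $0<\lambda\le1$.
\item[(ii)] $\mu>1$, or $\mu=1$ and $1<\lambda\le2$; the limits \eqref{lim} exist; and
\begin{equation}\label{decay}
|u_0(x)-u_\pm|+|v_0(x)-v_\pm|=o(|x|^{-\sigma})\qquad(x\to\pm\infty).
\end{equation}
\item[(iii)] $(u_0,v_0)$ is periodic.
\end{itemize}
\end{Thm}

In both theorems, $u$, $v$ and $p'(u)$ stay bounded up to the blow-up time, by Theorem \ref{T5}. The next result shows that both are optimal.

\begin{Thm}\label{T3}
Let $\mu>1$, or $\mu=1$ and $1<\lambda\le2$. There are nonconstant data, arbitrarily close to $(1,0)$ in $C^1_b$, which satisfy \eqref{decay} with $O$ in place of $o$ and for which $T^*=\infty$. Moreover, if $\omega>0$, the blow-up condition at $t=0$ in Theorem \ref{T1} is no longer sufficient when $\omega$ is replaced by a smaller constant.
\end{Thm}

\begin{Cor}\label{cor}
Let $a=\lambda(1+t)^{-\mu}$ with any $\lambda,\mu\ge0$. All nonconstant data blow up if and only if $\mu=1$ and $0<\lambda\le1$.
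\end{Cor}

Indeed, Theorems \ref{T2} and \ref{T3} cover the range \eqref{range}. Outside it, nonconstant global solutions are given by \cite{CPZ} for $\lambda=0$ and by \cite{S2} for $\lambda>0$.

\subsection{Preliminaries for the proofs of Theorems \ref{T1} and \ref{T2}}
For any $a(t,x)$, direct computation gives
\begin{gather}
\pa_+s=\pa_-r=-av,\qquad \pa_+u=r_x,\qquad \pa_-u=s_x,\label{id1}\\
\pa_+s_x=\frac\kappa u s_x(r_x-s_x)-(av)_x,\qquad \pa_-r_x=\frac\kappa u r_x(s_x-r_x)-(av)_x.\label{id2}
\end{gather}
For $C^1$ solutions, \eqref{id2} holds along characteristics. This is seen by integrating \eqref{id1} and differentiating with respect to the starting point. When $a=a(t)$, the symmetry $(u,v)(t,x)\mapsto(u,-v)(t,-x)$ exchanges the two families. We often state a formula for one family only.

Let $\theta=\theta(u)$ be a primitive of $\sqrt c$; its additive constant will be chosen in each argument. We put
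\[
A=\exp\Big(\frac12\int_0^ta\,dt'\Big),\quad k=\kappa u^{\kappa-1},\quad q=\sqrt c\,s_x=\pa_-\theta,\quad y=\sqrt c\,r_x=\pa_+\theta,
\]
and $G=\pa_-(A\theta)=Aq+A'\theta$. From \eqref{id1} and \eqref{id2},
\begin{gather}
\pa_+q=-kq^2-\frac a2(q+y),\label{q}\\
\pa_+G=A''\theta-kAq^2 .\label{G}
\end{gather}
The second identity is the differential form of the integral formula in \cite{S1}.

Since $A''=\frac\lambda4\tau^{-\mu-1}(\lambda\tau^{1-\mu}-2\mu)A$, there is $t_0$ such that $A''\le0$ for $t\ge t_0$. If $\mu=1$, then $A=\tau^{\lambda/2}$ and $t_0=0$. If $\mu>1$, then $A\asymp1$ and $A'\asymp\tau^{-\mu}$. Thus $A'(\infty)=0$ except when $(\mu,\lambda)=(1,2)$.

The first two lemmas are standard; compare \cite{CLLMZ,S4}.

\begin{Lemma}\label{comp}
Let $f_\pm$ be bounded and continuous on $[t_1,t_2]\times\R$, where $t_2<T^*$. Suppose that
\[
\pa_\pm f_\pm\ge\alpha_\pm f_\pm+\beta_\pm f_\mp
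\]
along characteristics, with bounded coefficients and $\beta_\pm\ge0$. If $f_\pm\ge0$ at $t=t_1$, then $f_\pm\ge0$ everywhere. The same holds in a triangle $|x-x_2|\le\bar c(t_2-t)$ with $\bar c\ge\sup c$, and also with time reversed.
\end{Lemma}
\begin{proof}
Integrate along characteristics with the factor $\exp(-\int\alpha_\pm)$. The function $n(t)=\sup_x\max\{-f_+,-f_-,0\}$ then satisfies $n(t)\le C\int_{t_1}^tn$, so $n=0$.
\end{proof}

\begin{Lemma}\label{loc}
We have $u\ge\underline u$, and hence $c\le\bar c:=\max\{1,c(\underline u)\}$. For constants $\bar u>0$ and $\bar v$, let
\[
D=|\eta(u)-\eta(\bar u)|+|v-\bar vA^{-2}|.
\]
Then $D(t,x)\le\sup\{D(t_1,x'):|x'-x|\le\bar c(t-t_1)\}$ for $t_1\le t$.
\end{Lemma}
\begin{proof}
The functions $z_\pm=\eta(\bar u)-\eta(u)\mp(v-\bar vA^{-2})$ satisfy
\begin{equation}\label{z}
(\cL z)_\pm:=\pa_\pm z_\pm+\frac a2(z_\pm-z_\mp)=0,
\end{equation}
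and $D=\max|z_\pm|$. Comparison with constants gives the bound for $D$. If $\bar u=\underline u$ and $2\bar v=\sup s_0+\inf r_0$, then $z_\pm\ge0$ initially. Hence $z_++z_-\ge0$ for all $t$, that is, $u\ge\underline u$.
\end{proof}

In particular, \eqref{lim} implies $(u,v)(t,x)\to(u_\pm,v_\pm A^{-2})$ as $x\to\pm\infty$.

\begin{Lemma}\label{basic}
Let $T^*=\infty$ and $t\ge t_0$. If $\theta\ge0$ on a plus characteristic from time $t$ on, then along this characteristic
\begin{equation}\label{fut}
G(t)\ge\int_t^\infty(-A'')\,\theta\,dt' .
\end{equation}
If $A'(\infty)=0$, then \eqref{fut} holds with no assumption on the sign of $\theta$.
\end{Lemma}
\begin{proof}
We first claim that $\int^\infty kA^{-1}dt=\infty$ along every characteristic. For $\kappa\ge1$, this follows from $u\ge\underline u$ and $A\lesssim\tau$. For $\kappa<1$, we argue as in \cite{CPZ,S1}, taking for the moment $\theta=u^{1-\kappa}/(1-\kappa)>0$. By \eqref{G}, $Aq$ and $Ay$ are bounded above for $t\ge t_0$. Since $2\theta_t=q+y$, we get $1/k\asymp\theta\lesssim1+\int_0^tA^{-1}$. The claim follows because $\int_0^\infty A^{-1}=\infty$.

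Now let $\theta\ge0$ on the characteristic, so that $G$ is nonincreasing. If $G$ were negative at some time, then afterwards $Aq\le G<0$ and $G'\le-kA^{-1}G^2$. By the claim, $G$ would blow up. So $G\ge0$ from time $t$ on, and integration of \eqref{G} gives \eqref{fut}.

If $A'(\infty)=0$, adding a constant to $\theta$ changes both sides of \eqref{fut} by the same amount. As $\theta$ is bounded below, the last assertion follows.
\end{proof}

The following monotonicity is the key to our results.

\begin{Lemma}\label{mono}
Let $T^*=\infty$ and $\liminf_{t\to\infty}\inf_xu\ge\bar u>0$. Normalize $\theta(\bar u)=0$ and put $\Theta=\tau^\omega\theta$. Then $\pa_\pm\Theta\ge0$ on $[0,\infty)\times\R$. In particular, $\Theta_t\ge0$.
\end{Lemma}
\begin{proof}
By lowering $\bar u$ slightly and passing to the limit, we may assume that $\theta\ge0$ for $t\ge T$, with some $T\ge t_0$. On $[T,\infty)$ define
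\[
g_0=\frac{A'}A,\qquad A(t)g_{n+1}(t)=A'(t)-\int_t^\infty(-A''(t'))\exp\Big(-\int_t^{t'}g_n\Big)dt' .
\]
By induction, $0\le g_{n+1}\le g_n$.

We show that $q,y\ge-g_n\theta$ for $t\ge T$. For $n=0$ this follows from \eqref{fut}. If it holds for $n$, then $\theta(t')\ge\theta(t)\exp(-\int_t^{t'}g_n)$ along both families. Inserting this in \eqref{fut} gives the assertion for $n+1$.

The limit $g=\lim g_n$ is a continuous fixed point of the recursion. Hence $\phi=\exp(-\int_T^tg)$ satisfies $(A\phi)'=\int_t^\infty(-A'')\phi$. Differentiation gives $(A^2\phi')'=0$, so $A^2\phi'=-d$ with a constant $d\ge0$. Since $\phi>0$, we have $\phi(t)\ge d\int_t^\infty A^{-2}$. If $\omega=0$, this integral diverges, so $d=0$ and $g=0$. Otherwise
\[
g=\frac{dA^{-2}}{\phi}\le \frac{A^{-2}}{\int_t^\infty A^{-2}}=\frac\omega\tau .
\]
Therefore $X=q+\omega\theta/\tau$ and $Y=y+\omega\theta/\tau$ are nonnegative for $t\ge T$.

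It remains to go back to $t=0$. The function $\Lambda=\omega/\tau$ satisfies $\Lambda'+a\Lambda-\Lambda^2=0$ and $\Lambda\le a/2$. So \eqref{q} gives, for all $t\ge0$,
\[
-\pa_+X=kq^2+\frac a2X+\Big(\frac a2-\Lambda\Big)Y,\qquad
-\pa_-Y=ky^2+\frac a2Y+\Big(\frac a2-\Lambda\Big)X .
\]
Lemma \ref{comp} with time reversed yields $X,Y\ge0$ on $[0,T]\times\R$.
\end{proof}

\begin{Lemma}\label{inf}
If $T^*=\infty$, then $\liminf_{t\to\infty}\inf_xu\ge u_*$.
\end{Lemma}
\begin{proof}
By Lemma \ref{loc}, we may assume \eqref{lim}. Normalize $\theta(u_-)=0$. By symmetry, it suffices to show that $\ell=\liminf_{t\to\infty}\inf_{x\le0}\theta$ is nonnegative. Suppose $\ell<0$, and let $\delta>0$.

For $x\le0$ and large $t$, we have $\tilde\theta=\theta-\ell+\delta\ge0$. Minus characteristics starting in this region remain in it. Hence $\pa_+(A\tilde\theta)\ge0$ there, by Lemma \ref{basic}.

Fix $\nu\in(0,1)$ with $(1-\nu)c(u_-)>\nu\bar c$. For $x\le0$ and large $t$, consider the plus characteristic through $(t,x)$ on the interval $[\nu t,t]$. We claim that $\theta\ge-\delta$ at one of its points. Indeed, if $\theta<0$ throughout, its speed is at least $c(u_-)$. Its position at time $\nu t$ is then at most $-(1-\nu)c(u_-)t$, and Lemma \ref{loc} gives $\theta\ge-\delta$ at that point.

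It follows that $\tilde\theta(t,x)\ge|\ell|A(\nu t)/A(t)\ge|\ell|/C$, with $C$ independent of $\delta$. Taking the lower limit, we get $\delta\ge|\ell|/C$. This is false for small $\delta$.
\end{proof}

The last lemma of this subsection rules out solutions with no compression.

\begin{Lemma}\label{rare}
Let $T^*=\infty$, and assume \eqref{lim} with $u_+=u_-=\bar u$. If $r_x,s_x\ge0$ and $u\le\bar u$ on $[0,\infty)\times\R$, then the data are constant.
\end{Lemma}
\begin{proof}
Since $|\eta_x|\le v_x$, it suffices to exclude $d=v_+-v_->0$. Put $h=\eta(u)-\eta(\bar u)$. Then $0\le\bar u-u\le h/c(\bar u)$ and $\pa_\pm h\le0$. The monotonicity of $s$ and $r$ in $x$ gives
\begin{equation}\label{vh}
v+h\le v_+A^{-2},\qquad v-h\ge v_-A^{-2}.
\end{equation}

Given $\delta>0$, choose $L$ with $|v_0(\pm L)-v_\pm|\le\delta$. Let $x_\pm(t)$ be the plus and minus characteristics starting from $\pm L$. By \eqref{id1}, $\pa_\pm(A^2v)=\mp A^2\pa_\pm h$. So $A^2v\ge v_+-\delta$ on $x_+$, and $A^2v\le v_-+\delta$ on $x_-$. By \eqref{vh}, $A^2h\le\delta$ on both curves.

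Let $N(t)=\int_{x_-(t)}^{x_+(t)}(\bar u-u)\,dx\ge0$. From $u_t=v_x$ we get, for small $\delta$,
\[
N'=-v|_{x_+}+v|_{x_-}+c(\bar u-u)|_{x_+}+c(\bar u-u)|_{x_-}\le(-d+C\delta)A^{-2}\le-\frac d2A^{-2}.
\]
Hence $N(t)\ge\frac d2\int_t^\infty A^{-2}$. If $\omega=0$, this is already a contradiction. If $\omega>0$, it says that $N\ge d\,\tau^{1-\lambda}/(2\omega)$.

In the latter case, let $t$ be large and $0\le x\le x_+(t)$. Since $c\ge c(\bar u)$, the minus characteristic through $(t,x)$ meets $x_+$ at a time $t'$ with
\[
\frac{c(\bar u)t-L}{c(\bar u)+\bar c}\le t'\le t .
\]
Thus $h(t,x)\le\delta A(t')^{-2}\le C\delta\tau^{-\lambda}$. The same holds for $x_-(t)\le x\le0$. So $N\le C\delta\tau^{1-\lambda}$ for large $t$, with $C$ independent of $\delta$ and $L$. For small $\delta$ this contradicts the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
If $T^*=\infty$, then Lemmas \ref{mono} and \ref{inf} give \eqref{crit}. Conversely, suppose that \eqref{crit} holds and $T^*<\infty$. By Theorem \ref{T5}, $u$ and $1/u$ are bounded on $[0,T^*)\times\R$. Then \eqref{crit} bounds $r_x$ and $s_x$ from below, which contradicts the last assertion of that theorem. \qed

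\subsection{Proof of Theorem \ref{T2}}
We assume $T^*=\infty$ and prove that the data are constant.

\medskip\noindent{\bf Case (i).}
By Theorem \ref{T1}, $r_x,s_x\ge0$ everywhere. So the limits \eqref{lim} exist, and
\[
|\eta(u(t,x))-\eta(u_\pm)|\le\int_\R v_x\,dx=(v_+-v_-)\tau^{-\lambda}\to0\qquad(t\to\infty).
\]
Hence $u_+=u_-$. Since $u_t=v_x\ge0$, we also have $u\le u_\pm$. Lemma \ref{rare} applies.

\medskip\noindent{\bf Case (ii).}
By symmetry, let $u_-\le u_+$, and normalize $\theta(u_-)=0$. By Lemmas \ref{mono} and \ref{inf}, $\pa_\pm\Theta\ge0$. If $\theta\le0$ everywhere, then $u_+=u_-$ and $q,y\ge-\omega\theta/\tau\ge0$, so Lemma \ref{rare} applies. It remains to derive a contradiction from $\theta(t_1,x_1)=d>0$ at some point.

Let $L$ be large, and consider the segment
\[
S_L=\{(t,-L):0\le t\le L/(2\bar c)\}.
\]
Lemma \ref{loc}, \eqref{decay} and $\omega\le\sigma$ give, uniformly as $L\to\infty$,
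\begin{equation}\label{SL}
|\theta|+|v-v_-A^{-2}|=o(L^{-\sigma}),\qquad \Theta=o(1)\qquad\text{on }S_L .
\end{equation}
On the other hand, there is a constant $C_1>1$ such that
\begin{equation}\label{late}
\Theta\ge d\ \text{ for }t\ge C_1L\ \text{ on every plus characteristic which meets }S_L .
\end{equation}
To see this, note that if $\theta\ge d$ at some time in $[L,C_1L]$, then \eqref{late} follows from monotonicity. Otherwise the speed on this interval is at least $c(u(t_1,x_1))$. For a suitable $C_1$, the characteristic then crosses the line $x=x_1$ at a time in $[t_1,C_1L]$. At the crossing point, $\Theta\ge d$ because $\Theta_t\ge0$.

\smallskip\noindent{\it The case $\mu>1$.}
Here $\Theta=\theta$. At $(t_0,-L)$, \eqref{fut} reads
\[
Aq\ge\int_{t_0}^\infty(-A'')(\theta(t')-\theta(t_0))\,dt'\ge\frac d2A'(C_1L).
\]
So $s_x(t_0,-L)\gtrsim L^{-\mu}$ for all large $L$. Integration gives $s(t_0,-L)-s(t_0,-\infty)\gtrsim L^{1-\mu}$, contrary to \eqref{SL}.

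\smallskip\noindent{\it The case $\mu=1$, $1<\lambda<2$.}
Put $b=\lambda/2$. Then $A\theta=\tau^{1-b}\Theta$ and $-A''\theta=b(1-b)\tau^{-1-b}\Theta$. At a point of $S_L$, \eqref{fut}, \eqref{SL} and \eqref{late} give
\[
\tau^{1-b}\pa_-\Theta\ge b(1-b)\int_t^\infty(1+t')^{-1-b}(\Theta(t')-\Theta(t))\,dt'\gtrsim L^{-b}.
\]
Hence $2\Theta_t\ge\pa_-\Theta\gtrsim\tau^{b-1}L^{-b}$ on $S_L$. So $\Theta$ increases along $S_L$ by a positive amount independent of $L$, contrary to \eqref{SL}.

\smallskip\noindent{\it The case $\mu=1$, $\lambda=2$.}
Now $G=\pa_-\Theta\ge0$ and $\pa_+G=-k\tau^{-1}(G-\theta)^2$. Follow the plus characteristic from $(0,-L)$. On $[C_1L,2C_1L]$ we have $\theta\ge d/(3C_1L)$. Since $k\gtrsim1/(1+\theta)$, also $k\theta^2\gtrsim L^{-2}$ there. If $G(0,-L)\le d/(6C_1L)$, then $G\le\theta/2$ on this interval, and therefore
\[
G(0,-L)\ge\int_{C_1L}^{2C_1L}\frac{k\theta^2}{4\tau}\,dt\gtrsim L^{-2}.
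\]
Thus in any case $G(0,-L)\gtrsim L^{-2}$. As $\theta(0,-L)=o(L^{-2})$, we get $s_0'(-L)\gtrsim L^{-2}$. Hence $s_0(-L)-s_0(-\infty)\gtrsim L^{-1}$, contrary to \eqref{decay}.

\medskip\noindent{\bf Case (iii).}
Let $P$ be the period and $\bar u$ the mean of $u$, which is conserved. Normalize $\theta(\bar u)=0$ and put $T_0=P/c(\bar u)$. Given $(t,x)$ with $t\ge T_0$, choose $x_1$ with $\theta(t-T_0,x_1)\ge0$. On $[t-T_0,t]$, the plus characteristic through $(t,x)$ either contains a point with $\theta\ge0$, or has speed at least $c(\bar u)$ and meets $x_1+P\mathbb Z$. So $(t,x)$ is reached from a point with $\theta\ge0$, in time at most $T_0$, by moving along $\pa_t$ and $\pa_+$.

Lemma \ref{mono} applies to $\tau^\omega(\theta-\theta(\underline u))$, and gives $\liminf_{t\to\infty}\inf_x\theta\ge0$. It therefore also applies to $\Theta=\tau^\omega\theta$, and gives $\theta\ge0$ for $t\ge T_0$. As the mean is $\bar u$, we get $u\equiv\bar u$ for $t\ge T_0$. By monotonicity $u\le\bar u$ at earlier times, so $u\equiv\bar u$ and $v_x=u_t=0$. \qed

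\subsection{Proof of Theorem \ref{T3}}
We normalize $\theta(1)=0$. In each example $u$ is even in $x$, $v$ is odd, and $|u-1|\lesssim\ep$ by Lemma \ref{loc}. In particular $\bar c\le2$. By symmetry and Theorem \ref{T5}, it is enough to bound $q$ from below. We use the following barrier.

\begin{Lemma}\label{bar}
Consider a plus characteristic on $[t_1,T)$, $T\le T^*$, along which $k\le\bar k$. Extend $\theta$ from this curve to a bounded measurable function $\vartheta$ on $[t_1,\infty)$, and put
\[
e(t)=A'(t)\vartheta(t)+\int_t^\infty A''\vartheta\,dt',\qquad \Gamma=Aq+e .
\]
Suppose that a continuous function $E$ satisfies
\[
|e|\le E,\qquad B(t):=4\bar k\int_t^\infty A^{-1}E^2\,dt'\le E(t),\qquad \Gamma(t_1)\ge B(t_1).
\]
Then $\Gamma\ge0$, and hence $Aq\ge-E$, on $[t_1,T)$.
\end{Lemma}
\begin{proof}
By \eqref{G}, $\Gamma'=-kA^{-1}(\Gamma-e)^2$. Since $|B-e|\le2E$, we have $B'\le-kA^{-1}(B-e)^2$. Hence $\Gamma\ge B\ge0$.
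\end{proof}

\noindent{\bf The case $\mu>1$.}
At a time $t_1\ge1$ we prescribe
\[
u=1,\qquad v=\ep\int_0^x(t_1+|x'|)^{-\mu}dx' .
\]
Constants are independent of $t_1$ and $\xi$. On the plus characteristic from $(t_1,\xi)$, Lemma \ref{loc} gives
\[
|\theta|\lesssim\ep t(t+|\xi|)^{-\mu}\quad(8t\le|\xi|),\qquad |\theta|\lesssim\ep t_1^{1-\mu}\quad(8t\ge|\xi|).
\]
For the first bound we compare with the state at $(t_1,\xi)$. Take $T=T^*$ and extend $\theta$ by zero. Since $A'\lesssim t^{-\mu}$ and $|A''|\lesssim t^{-\mu-1}$, we may take
\[
E=C\ep t_1^{1-\mu}(t+|\xi|)^{-\mu}.
\]
Then $B\le E$ for small $\ep$. For large $t_1$, we also have $\Gamma(t_1)\ge\ep(t_1+|\xi|)^{-\mu}-E(t_1)\ge E(t_1)$. So the solution exists for all $t\ge t_1$.

Now fix $t_1$. For small $\ep$, the local theory extends the solution back to $t=0$, within $O(\ep)$ of $(1,0)$ in $C^1_b$. Gronwall's inequality for \eqref{z}, used backward in time in domains of dependence, shows that the rate $O(|x|^{1-\mu})$ persists at $t=0$.

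\medskip\noindent{\bf The case $\mu=1$, $\lambda=2$.}
Take $u_0=1+\ep\varphi$ and $v_0=0$, with $\varphi=(4+x^2)^{-1}$. Since $|\varphi'|\le\varphi/2$, we have $G(0,x)\ge\ep\varphi/4$ for small $\ep$. Here $e=\vartheta$ and $\Gamma=G$.

Suppose that $|\theta|\le2\ep/\tau$ on $[0,T)\times\R$. On the characteristic from $(0,\xi)$, Lemma \ref{loc} also gives $|\theta|\lesssim\ep\xi^{-2}$ when $8\tau\le|\xi|$. Extending $\theta$ by zero, we may take $E=C\ep\tau(\tau+|\xi|)^{-2}$. Then $B\lesssim\ep^2(\tau+|\xi|)^{-2}$, so Lemma \ref{bar} applies and gives $\pa_\pm(\tau\theta)\ge0$. It follows that
\[
\theta\ge0,\qquad |\eta_x|\le v_x+\frac{\theta}{\tau\sqrt c}.
\]
We have $v(t,\pm\infty)=0$ and $\int_\R(u-1)\,dx=\pi\ep/2$. Integration in $x$ gives
\[
2\sup_x|\eta(u)-\eta(1)|\le(1+C\ep)\frac{\pi\ep}{2\tau},
\]
and so $0\le\theta\le\ep/\tau$. By continuity, these bounds hold up to $T^*$, and $T^*=\infty$.

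\medskip\noindent{\bf The case $\mu=1$, $1<\lambda<2$.}
We use $\tau$ as the time variable and put
\[
b=\lambda/2,\qquad \beta=1-b=b-\sigma,\qquad \rho=(\tau^2+x^2)^{1/2}.
\]
Let $z_\pm=\eta(1)-\eta(u)\mp v$, so that $\cL z=0$.

\smallskip\noindent{\it Step 1: linear solutions.}
Let $dm=c_b(1-w^2)^{b-1}dw$ be normalized to be a probability measure on $(-1,1)$. For $0<\nu<b$ and $h>0$, define
\[
Z^\nu_\pm(\tau,x;h)=\mathrm{Re}\int\big(h-i(x+\tau w)\big)^{-\nu}(1\mp w)\,dm(w).
\]
This is the classical Euler--Poisson--Darboux formula. Integration by parts in $w$ shows that, for fixed $h$, it solves \eqref{z} with $c$ replaced by $1$.

For all $l>0$ we have $m\{w:|x+\tau w|\le l\}\lesssim(l/\rho)^b$. Also $\mathrm{Re}\,(h-ix)^{-\nu}\ge\cos(\pi\nu/2)|h-ix|^{-\nu}$. These two facts give
\begin{equation}\label{Z}
Z^\nu_\pm\asymp\rho^{-\nu}\quad(h\le2\rho),\qquad |\pa_xZ_\pm^\nu|+|\pa_hZ_\pm^\nu|\lesssim h^{b-\nu-1}\rho^{-b}.
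\end{equation}
If $h$ is allowed to depend on $(\tau,x)$, then
\begin{equation}\label{LZ}
|\cL Z^\nu|\lesssim(|c-1|+|h_\tau|+|h_x|)\,h^{b-\nu-1}\rho^{-b}.
\end{equation}

Put $W_\pm=KZ_\pm^\nu(\tau,x;\delta\rho)-(4\tau+\rho)^{-\nu}$, with $K$ so large that $W_\pm\asymp\rho^{-\nu}$. The second term contributes at least $2\nu(5\rho)^{-\nu-1}$ to $(\cL W)_\pm$. If $|c-1|\le\delta$, the first contributes $O(\delta^{b-\nu}\rho^{-\nu-1})$. So $(\cL W)_\pm\gtrsim\rho^{-\nu-1}$ for a small fixed $\delta$ and all small $\ep$. By Lemma \ref{comp}, for bounded $f=(f_+,f_-)$,
\begin{equation}\label{weight}
|\cL f|\le M\rho^{-\nu-1}\ \text{ and }\ |f|\le M\rho^{-\nu}\text{ at }\tau=1\quad\Longrightarrow\quad|f|\lesssim M\rho^{-\nu}.
\end{equation}

\noindent{\it Step 2: choice of the data.}
We compute $F^\nu(\xi)=-\lim_{\tau\to\infty}\tau^b\pa_xZ^\nu_+(\tau,\xi+\tau;1)$. The substitution $l=\tau(1+w)$ gives
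\[
F^\nu(\xi)=-2^bc_b\,\mathrm{Re}\int_0^\infty i\nu\,(1-i\xi-il)^{-\nu-1}l^{b-1}dl .
\]
Rotating the contour turns this into a beta integral. With $\chi=\frac\pi2+\arctan\xi\in(0,\pi)$ and a constant $C_\nu>0$, the result is
\[
F^\nu(\xi)=C_\nu(1+\xi^2)^{-(\nu+\beta)/2}\sin\Big((\nu+\beta)\chi-\frac\pi2(\nu-\sigma)\Big).
\]

Let $\zeta=\sigma\beta b$, so that $\sigma+\zeta<b$, and let $L=1+|\xi|$. The function $F^\sigma$ is positive, and $F^\sigma\asymp L^{-b}$ when $\chi$ is bounded away from $0$. For small $\chi$, we have $-F^{\sigma+\zeta}\asymp L^{-b-\zeta}$. Hence we can fix a small $\delta_1>0$ such that
\begin{equation}\label{Fpos}
F:=F^\sigma-\delta_1F^{\sigma+\zeta}\gtrsim L^{-b-\zeta}\qquad\text{for all }\xi\in\R
\end{equation}
and such that $Z=Z^\sigma-\delta_1Z^{\sigma+\zeta}$ is positive for $h=1$.

We take the data $z_\pm=\ep Z_\pm(1,x;1)$. They are $O(\ep(1+|x|)^{-\sigma})$, and their derivatives are $O(\ep(1+|x|)^{-\sigma-1})$. By \eqref{weight},
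\begin{equation}\label{zdec}
|z_\pm|+|\theta|+|c-1|\lesssim\ep\rho^{-\sigma}.
\end{equation}

\noindent{\it Step 3: comparison with the linear solution.}
Let $h=1+\ep\rho^{1-\sigma}$ and $\nu=\sigma(1+\beta)<b$. By \eqref{Z}, \eqref{LZ} and \eqref{zdec},
\[
|\cL Z(\cdot\,;h)|\lesssim\ep^\beta\rho^{-\nu-1},\qquad |Z(\cdot\,;h)-Z(\cdot\,;1)|\lesssim\ep^\beta\rho^{-\nu}.
\]
So \eqref{weight} gives $|z-\ep Z(\cdot\,;h)|\lesssim\ep^{1+\beta}\rho^{-\nu}$.

Consider the plus characteristic starting at $\tau=1$, $x=\xi+1$. On it $\rho\asymp\tau+L$, and its distance from the line $x=\xi+\tau$ is $O(\ep\rho^{1-\sigma})$. By \eqref{Z}, such a shift in $x$, with $h$ frozen, changes $Z$ by $O(\ep^\beta\rho^{-\nu})$. Put
\[
U(\tau)=\tfrac12(Z_++Z_-)(\tau,\xi+\tau;1).
\]
We can write $\theta=\Phi(\frac12(z_++z_-))$, where $\Phi$ is smooth and $\Phi(z)=z+O(z^2)$. Extend $\theta$ beyond $T^*$ by $\vartheta=\Phi(\ep U)$. Then, for all $\tau\ge1$,
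\begin{gather}
|\vartheta|+\ep|U|\lesssim\ep(\tau+L)^{-\sigma},\qquad|\vartheta-\ep U|\lesssim\ep^{1+\beta}(\tau+L)^{-\nu},\label{a1}\\
|\vartheta(\tau)-\vartheta(1)|+\ep|U(\tau)-U(1)|\lesssim\ep\tau L^{-\sigma-1}.\label{a2}
\end{gather}
For $\tau\ge L/16$, \eqref{a2} follows from \eqref{a1}. For $\tau\le L/16$, it follows from the formula for $U$ and from Lemma \ref{loc}, applied with the state at the starting point.

\smallskip\noindent{\it Step 4: the barrier.}
We have $e(\tau)=\int_\tau^\infty A''(\tau')(\vartheta(\tau')-\vartheta(\tau))\,d\tau'$ and $|A''|\lesssim\tau^{b-2}$. By \eqref{a1} and \eqref{a2}, we may take $E=C\ep(\tau+L)^{-b}$. Then $B\lesssim\ep^2(\tau+L)^{-b-\sigma}$, so $B\le E$ for small $\ep$.

For the linear solution $Z(\cdot\,;1)$, the analogue of $\Gamma$ is constant on the line $x=\xi+\tau$, because $k=0$. Letting $\tau\to\infty$, we see that this constant is $F(\xi)$. Comparing the two expressions at $\tau=1$, we obtain
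\begin{align*}
|\Gamma(1)-\ep F(\xi)|&\lesssim\ep^2L^{-1-2\sigma}+\int_1^\infty\tau^{b-2}\min\{\ep\tau L^{-\sigma-1},\ \ep^{1+\beta}L^{-\nu}\}\,d\tau\\
&\lesssim\ep^{1+\beta b}L^{-b-\zeta}.
\end{align*}
By \eqref{Fpos} and $\zeta<\sigma$, we have $\Gamma(1)\ge B(1)$ for all $\xi$ if $\ep$ is small. Lemma \ref{bar} gives $T^*=\infty$.

\medskip\noindent{\bf Optimality of $\omega$.}
In the last two examples, $u_\pm=1$, $\theta>0$ initially, and $\theta\lesssim\tau^{-\omega}$. If \eqref{crit} held with some $\omega'<\omega$, then $\tau^{\omega'}\theta(t,0)$ would be positive and nondecreasing. This is impossible, so the inequality with $\omega'$ fails at some time $\tau=\tau_1$. Both the equation and the inequality are invariant under $(\tau,x)\mapsto(\tau_1\tau,\tau_1x)$. Rescaling gives a global solution for which it fails at $t=0$. \qed

\subsection{Asymptotics of the lifespan of small solutions}
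Let $(u_0,v_0)=(1+\ep\varphi,\ep\psi)$ with $\varphi,\psi\in C^1_b(\R)$. Let $(U,V)$ solve the linear problem
\[
U_t=V_x,\qquad V_t-U_x=-aV,\qquad (U,V)|_{t=0}=(\varphi,\psi).
\]
The proof of Lemma \ref{loc} shows that $U$ is bounded. We define
\[
F_\pm(\xi)=\psi'(\xi)\mp\varphi'(\xi)+\frac\lambda2\varphi(\xi)+\int_0^\infty A''(t)U(t,\xi\pm t)\,dt
\]
and $\cM=\sup_\xi\max\{-F_+(\xi),-F_-(\xi),0\}$.

\begin{Thm}\label{T4}
If $(\mu,\lambda)=(1,2)$, assume that $\varphi$ and $\psi$ have compact support. Then
\[
\lim_{\ep\to+0}\ \ep\int_0^{T^*}\frac{dt}{A(t)}=\frac4{(\gamma+1)\cM}\in(0,\infty].
\]
If $(\mu,\lambda)\ne(1,2)$, then $\cM>0$ whenever $(\varphi,\psi)$ is nonconstant and satisfies one of the conditions (i)--(iii) of Theorem \ref{T2}.
\end{Thm}

For $\cM>0$, this gives the orders $\ep^{-1}$, $\ep^{-2/(2-\lambda)}$ and $e^{C/\ep}$ of \cite{S1}, together with the exact constants.

\begin{Remark}{\bf (The endpoint $\mu=1$, $\lambda=2$).}
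Here $\cM=\sup\max\{|\varphi'|-\varphi-\psi',0\}$, and it can vanish. For example, take a compactly supported $\varphi\not\equiv0$ with $\int\varphi=\int|\varphi'|$, and let $\psi(x)=\int_{-\infty}^x(|\varphi'|-\varphi)$. Then $T^*<\infty$ by Theorem \ref{T2}, but $\ep\log T^*\to\infty$. So at this endpoint the upper bound $e^{C/\ep}$ does require an assumption on the profile.
\end{Remark}

\subsection{Proof of Theorem \ref{T4}}
By Lemma \ref{loc}, $\theta=O(\ep)$ and $k=\kappa+O(\ep)$, where $\theta(1)=0$. On the plus characteristic from $(0,\xi)$, \eqref{G} gives $Aq=\ep(f-I)$, where
\[
\ep f=G(0)+\int_0^tA''\theta\,dt'-A'\theta,\qquad I'=\ep kA^{-1}(I-f)^2,\qquad I(0)=0.
\]
We have $|f|\le C$. So on any fixed interval $[0,T_1]$, the solution exists for small $\ep$, and $I=O(\ep)$. On this interval, Lemma \ref{comp} applied to $z_\pm-\ep(U\mp V)$ gives $(\theta,v)=\ep(U,V)+O(\ep^2)$, and the characteristic is $\xi+t+O(\ep)$.

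It follows that for each $\delta>0$ there is $T_1$ such that, for small $\ep$ and all $\xi$,
\[
0\le I(T_1)\le\delta,\qquad |f(t)-F_+(\xi)|\le\delta\quad(T_1\le t<T^*).
\]
If $(\mu,\lambda)\ne(1,2)$, this uses only $A''\in L^1$ and $A'(\infty)=0$. If $(\mu,\lambda)=(1,2)$, then $\tau U$ solves the free wave equation with compactly supported data. Hence $U,V=O(1/\tau)$, and Lemma \ref{loc}, started at $T_1$, makes $\theta/\ep$ as small as we wish for $t\ge T_1$.

Let $J=I-F_+(\xi)+\delta$. Then $J(T_1)\le\cM+2\delta$, and $J'\le\ep kA^{-1}J^2$ whenever $J\ge\delta$. So $q$, and similarly $y$, is bounded below as long as
\[
\ep(\kappa+C\ep)\int_0^tA^{-1}\le\frac1{\cM+3\delta}.
\]
By Theorem \ref{T5}, the solution exists up to that time.

If $F_+(\xi)<-\delta$, then $\tilde J=I-F_+(\xi)-\delta$ is positive and satisfies $\tilde J'\ge\ep kA^{-1}\tilde J^2$. Hence
\[
\ep(\kappa-C\ep)\int_{T_1}^{T^*}A^{-1}\le\frac1{|F_+(\xi)|-\delta}.
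\]
The same holds for $F_-$. Letting $\ep\to0$ and then $\delta\to0$ gives the limit.

Finally, suppose that $(\mu,\lambda)\ne(1,2)$ and $\cM=0$. For the linear system we have $c=1$, $k=0$, $\eta=-U$ and $\theta=U$, and \eqref{G} integrates to $G(t)=F_++\int_t^\infty(-A'')U\,dt'$. So $(U,V)$ satisfies \eqref{fut} for both families. Beyond \eqref{fut}, the proofs of Lemmas \ref{mono}--\ref{rare}, and that of Theorem \ref{T2} for $(\mu,\lambda)\ne(1,2)$, use only that $k\ge0$ and that $c$ is positive, bounded and nonincreasing in $u$. They therefore apply to $(U,V)$, and show that $(\varphi,\psi)$ is constant. \qed

\section{The Euler equation with time and space dependent damping}
We return to \eqref{de0} with any nonnegative $a\in C^1_b([0,\infty)\times\R)$. We assume no decay of $a$ and no smallness of the data. Put
\begin{gather*}
m_0=\sup(|v_0|+\eta(u_0)),\qquad K=1+\|a\|_{L^\infty}/\kappa,\\
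M_0=\max\{K\sup u_0,\ \sup r_0',\ \sup s_0',\ m_0\|a_x\|_{L^\infty}\}.
\end{gather*}

\begin{Thm}\label{T5}
For every $\gamma>1$, we have on $[0,T^*)\times\R$
\[
|v|+\eta(u)\le m_0,\qquad \max\{r_x,\ s_x,\ Ku\}\le M_0e^{Kt}.
\]
Consequently, if $T^*<\infty$, then $u$, $v$ and $p'(u)$ are bounded on $[0,T^*)\times\R$, and
\[
\liminf_{t\nearrow T^*}\ \inf_x\min\{r_x,s_x\}=-\infty .
\]
\end{Thm}

The upper bound for $u$ settles the case $\gamma>3$ left open in \cite{SWY}. The proof adapts the invariant region of G.~Chen \cite{C}. The new point is that the quadratic term in \eqref{id2} dominates the unfavorable coupling caused by the damping, once the barrier is large compared with $au$.

\subsection{Proof of Theorem \ref{T5}}
By \eqref{id1}, the pair $(s,-r)$ satisfies \eqref{z}. Lemma \ref{comp} gives $s,-r\le m_0$, which is the first bound.

Let $M(t)=M_0e^{Kt}$, and suppose that $u\le2M/K$ on $[0,T]\times\R$. Put $f_+=M-s_x$ and $f_-=M-r_x$, which are nonnegative at $t=0$. From \eqref{id2},
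\[
\pa_+f_+=-\Big(\frac\kappa u(s_x+f_-)+\frac a2\Big)f_++\Big(\frac{\kappa M}u-\frac a2\Big)f_-+(K+a)M+a_xv .
\]
The same identity holds with the two families exchanged. The coefficient of $f_-$ is nonnegative, since $\kappa M/u\ge\kappa K/2\ge a/2$. Also $(K+a)M+a_xv\ge0$, by the choice of $M_0$.

Lemma \ref{comp} now gives $r_x,s_x\le M$. Hence $u_t=(r_x+s_x)/2\le M$, and
\[
u\le\sup u_0+\frac{M-M_0}K\le\frac MK .
\]
This improves the assumed bound. By continuity, the estimates hold on all of $[0,T^*)$.

If $T^*<\infty$ and $r_x,s_x$ were also bounded below, then all first derivatives would be bounded, and the solution could be continued beyond $T^*$. \qed

\begin{Remark}{\bf (What remains open).}
If $\mu>1$, or $\mu=1$ and $1<\lambda\le2$, we have no complete description of the global solutions in terms of the data alone, since \eqref{crit} is required at all times. When $a$ depends on $x$, the term $a_xv$ in \eqref{id2} has no sign, and we do not know an analogue of Theorem \ref{T2}.
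\end{Remark}

\end{document}
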